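# A short proof of the Pan–Sun bound for $|\{a+b: a\in A,\ b\in B,\ P(a,b)\ne0\}|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Sun bounded from below the number of sums $a+b$ with $P(a,b)\ne0$, where $a$ and $b$ run over two finite subsets of a field and $P$ is a polynomial. We give a short self-contained proof of their theorem in every characteristic, in which one logarithmic derivative replaces their induction.

*2020 Mathematics Subject Classification.* Primary 11B75; Secondary 11C08.

## 1. Introduction

Let $\mathbb F$ be a field with algebraic closure $\mathbb E$. We denote its characteristic by $p$, with the convention that $p=\infty$ if $\mathbb F$ contains $\mathbb Q$. For finite nonempty sets $A,B\subseteq\mathbb F$ and a polynomial $P(x,y)\in\mathbb F[x,y]$, put
$$C=\{a+b:\ a\in A,\ b\in B,\ P(a,b)\ne0\}.\tag{1}$$

Two cases over $\mathbb Z/p\mathbb Z$ are classical. For $P=1$, the Cauchy–Davenport theorem gives $|C|\ge\min\{p,|A|+|B|-1\}$. For $P=x-y$ and $A=B$, Dias da Silva and Hamidoune [DH] proved in 1994 that $|C|\ge\min\{p,2|A|-3\}$, as Erdős and Heilbronn had conjectured. In 1995–1996 Alon, Nathanson and Ruzsa [ANR1, ANR2] derived both results by their polynomial method.

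In 2002 Pan and Sun [PS] treated a general $P$. They used the polynomial method to find a long gap among the coefficients of a polynomial in one variable, and then bounded the length of such a gap. The second step is the difficult one. It is an induction on the degree, involving a Vandermonde system, two cases, and a count of zeros corrected by the residues of their multiplicities. Other methods have since been applied to particular restrictions over $\mathbb Z/p\mathbb Z$, such as Fourier analysis by Guo and Sun [GS] and linear algebra by Yang [Y]. We know of no second proof of the general theorem.

Here we keep the reduction of Pan and Sun and bound the gap directly.

Write $\hat f(i)$ for the coefficient of $x^i$ in $f(x)$, and $\hat P(i,j)$ for that of $x^iy^j$ in $P(x,y)$. An *exponent* of $f$ is an integer $i$ with $\hat f(i)\ne0$. Let $\mathcal P(p)=\{1,p,p^2,\ldots\}$ if $p<\infty$, and let $\mathcal P(\infty)=\{1\}$. For a nonzero $f\in\mathbb F[x]$, let $m_f(\alpha)$ be the multiplicity of $\alpha\in\mathbb E$ as a zero of $f$, and set
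$$n_q(f)=|\{\alpha\in\mathbb E\setminus\{0\}:\ m_f(\alpha)\ge q\}|\tag{2}$$
and
$$N(f)=\max_{q\in\mathcal P(p)}q\,|\{\alpha\in\mathbb E\setminus\{0,-1\}:\ m_f(\alpha)\ge q\}|.\tag{3}$$

We need only the following simplified form of [PS, Lemma 1].

**Lemma 1.** *If $k<l$ are consecutive exponents of $f\in\mathbb F[x]$, then $l-k\le q\,n_q(f)$ for some $q\in\mathcal P(p)$.*

To prove it, we divide $f$ by the sum $g$ of its terms below the gap. The right $q$ can be read off from the factorization of $f/g$, and the inequality comes from the logarithmic derivative of $(f/g)^{1/q}$.

Differentiating a quotient to count distinct zeros is the idea behind the polynomial $abc$ theorem of Stothers [St] and Mason [M], and extracting a $q$th root is the usual way to handle inseparability there. Kedlaya and Kopparty [KK, Lemma 2.1] also compared a polynomial with its lower part by differentiation, to bound the gaps of a power $h^t$ when $t\deg h<p$. None of these results is assumed below.

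**Theorem 1** (Pan and Sun [PS] for $r=1$). *Let $A$ and $B$ be finite nonempty subsets of $\mathbb F$, and let $P(x,y)\in\mathbb F[x,y]$ have degree $d$. Suppose that $\hat P(i,d-i)\ne0$ for some $0\le i<|A|$, and that $\hat P(d-j,j)\ne0$ for some $0\le j<|B|$. Let $P_0$ be the homogeneous part of $P$ of degree $d$, and let $P^*(x)=P_0(x,1)$. Then the set $C$ in* (1) *satisfies*
$$|C|\ge\min\{pr-m_{P^*}(-1),\ |A|+|B|-r-d-N(P^*)\}\tag{4}$$
*for every $r\in\mathcal P(p)$. In particular,*
$$|C|\ge\min\{p-m_{P^*}(-1),\ |A|+|B|-1-d-N(P^*)\}.\tag{5}$$

*Remark 1.* Inequality (5) is exactly [PS, Theorem 1]. The parameter $r$ costs nothing in the proof and allows bounds larger than $p$. For $P=1$ and $P=x-y$, that range was studied by Eliahou and Kervaire [EK].

Section 2 contains the proofs of the lemma and the theorem. We first record one consequence, whose case $r=1$ is [PS, Corollary 2].

**Corollary 1.** *Suppose that $p\ne2$. Let $A,B,S\subseteq\mathbb F$ be finite and nonempty, and let $q=\max\{t\in\mathcal P(p):t\le|S|\}$. Then for every $r\in\mathcal P(p)$,*
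$$|\{a+b:\ a\in A,\ b\in B,\ a-b\notin S\}|\ge\min\{pr,\ |A|+|B|-|S|-q-r\}.$$

*Proof.* The polynomial $P=\prod_{s\in S}(x-y-s)$ satisfies the hypotheses of Theorem 1 with $i=j=0$. Since $P^*=(x-1)^{|S|}$, we have $m_{P^*}(-1)=0$ and $N(P^*)=q$. ∎

## 2. Proofs of Lemma 1 and Theorem 1

*Proof of Lemma 1.* Dividing $f$ by a power of $x$ changes neither $l-k$ nor any $n_q(f)$, so we may assume that $f(0)\ne0$. Let $g(x)=\sum_{i\le k}\hat f(i)x^i$. Then $f/g-1=(f-g)/g$ has a zero of order exactly $l$ at $0$. Thus $f/g$ is nonconstant and equals $1$ at $0$, and we can write
$$\frac fg=R^q,\qquad R(x)=\prod_{j=1}^n\Big(1-\frac x{\alpha_j}\Big)^{e_j},\tag{6}$$
where $q\in\mathcal P(p)$, the $\alpha_j\in\mathbb E\setminus\{0\}$ are distinct, and the $e_j$ are nonzero integers. Take $q$ as large as possible, so that some $e_j$ is nonzero in $\mathbb F$.

Each $\alpha_j$ is a zero of multiplicity at least $q$ of either $f$ or $g$. As $\deg g=k$, this gives
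$$n\le n_q(f)+k/q.\tag{7}$$

Since $(R-1)^q=R^q-1=f/g-1$, the function $R-1$ has a zero of order $l/q$ at $0$. Hence $R'$ vanishes there to order at least $l/q-1$. As $R(0)=1$, so does the polynomial
$$W(x)=\frac{R'(x)}{R(x)}\prod_{j=1}^n(x-\alpha_j)=\sum_{j=1}^ne_j\prod_{i\ne j}(x-\alpha_i).$$
Now $W\ne0$, because $W(\alpha_j)\neq0$ whenever $e_j$ is nonzero in $\mathbb F$. Therefore $l/q-1\le\deg W\le n-1$, and (7) yields
$$l\le qn\le q\,n_q(f)+k.\qquad∎$$

*Remark 2.* The same proof gives the sharper inequality of [PS, Lemma 1], although we shall not use it. Let $\rho(\alpha)$ be the least nonnegative residue of $m_f(\alpha)$ modulo $q$. By (6) we have $m_g(\alpha)\ge\rho(\alpha)$ for all $\alpha\neq0$, and $m_g(\alpha_j)\ge q+\rho(\alpha_j)$ if $e_j<0$. So $k$ may be replaced by $k-\sum_{\alpha\ne0}\rho(\alpha)$ in (7), which gives $l-k\le q\,n_q(f)-\sum_{\alpha\ne0}\rho(\alpha)$.

*Proof of Theorem 1.* Put $D=d+|C|$ and
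$$f(x)=P^*(x)(x+1)^{|C|}.$$
We may assume that $D<|A|+|B|$ and that $m_f(-1)=m_{P^*}(-1)+|C|<pr$, since otherwise (4) already holds.

We first show that
$$f\text{ has no exponent } i \text{ with } D-|B|<i<|A|.\tag{8}$$
This is the usual step of the polynomial method [ANR1, A], and we include the argument. The polynomial
$$H(x,y)=P(x,y)\prod_{c\in C}(x+y-c)$$
has degree $D$, vanishes on $A\times B$, and satisfies $\hat H(i,D-i)=\hat f(i)$ for $0\le i\le D$. In each monomial $x^iy^j$ of $H$, replace $x^i$ by its remainder modulo $\prod_{a\in A}(x-a)$, and $y^j$ by its remainder modulo $\prod_{b\in B}(y-b)$. The resulting polynomial still vanishes on $A\times B$, and has degree less than $|A|$ in $x$ and less than $|B|$ in $y$. It is therefore zero. The replacement fixes the monomials with $i<|A|$ and $j<|B|$, and lowers the total degree of all the others. Hence $\hat H(i,D-i)=0$ whenever $i<|A|$ and $D-i<|B|$, which proves (8).

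By hypothesis, the least exponent of $P^*$ is less than $|A|$ and the greatest exceeds $d-|B|$. So the least exponent of $f$ is less than $|A|$ and the greatest exceeds $D-|B|$. By (8), the former is at most $D-|B|$ and the latter is at least $|A|$. Since $D-|B|<|A|$, it follows from (8) that $f$ has consecutive exponents $k\le D-|B|$ and $l\ge|A|$. Lemma 1 now gives a $q\in\mathcal P(p)$ with
$$|A|+|B|-D\le l-k\le q\,n_q(f).$$

Away from $-1$, the polynomials $f$ and $P^*$ have the same zeros with the same multiplicities, so these zeros contribute at most $N(P^*)$ to $q\,n_q(f)$. The point $-1$ contributes nothing unless $q\le m_f(-1)<pr$, in which case it contributes $q\le r$. Thus
$$|A|+|B|-d-|C|\le N(P^*)+r,$$
and (4) follows. ∎

## References

[A] N. Alon, *Combinatorial Nullstellensatz*, Combin. Probab. Comput. **8** (1999), 7–29.

[ANR1] N. Alon, M. B. Nathanson and I. Z. Ruzsa, *Adding distinct congruence classes modulo a prime*, Amer. Math. Monthly **102** (1995), 250–255.

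[ANR2] N. Alon, M. B. Nathanson and I. Z. Ruzsa, *The polynomial method and restricted sums of congruence classes*, J. Number Theory **56** (1996), 404–417.

[DH] J. A. Dias da Silva and Y. O. Hamidoune, *Cyclic spaces for Grassmann derivatives and additive theory*, Bull. London Math. Soc. **26** (1994), 140–146.

[EK] S. Eliahou and M. Kervaire, *Sumsets in vector spaces over finite fields*, J. Number Theory **71** (1998), 12–39.

[GS] S. Guo and Z.-W. Sun, *A variant of Tao's method with application to restricted sumsets*, J. Number Theory **129** (2009), 434–438.

[KK] K. Kedlaya and S. Kopparty, *On the degree of polynomials computing square roots mod $p$*, arXiv:2311.10956.

[M] R. C. Mason, *Diophantine Equations over Function Fields*, London Math. Soc. Lecture Note Ser. 96, Cambridge Univ. Press, 1984.

[PS] H. Pan and Z.-W. Sun, *A lower bound for $|\{a+b: a\in A,\ b\in B,\ P(a,b)\ne0\}|$*, J. Combin. Theory Ser. A **100** (2002), 387–393; arXiv:math/0610892.

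[St] W. W. Stothers, *Polynomial identities and Hauptmoduln*, Quart. J. Math. Oxford Ser. (2) **32** (1981), 349–370.

[Y] G. Yang, *Linear algebraic method and the Erdős–Heilbronn conjecture*, arXiv:2605.19542.
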